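# A short proof of the square function and maximal function characterisations of the flag Hardy space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han, Lee, Li and Wick proved that the flag square function, area integral, non-tangential maximal function and radial maximal function of any $f\in L^1(\mathbb R^{n+m})$ have comparable $L^1$ norms. We give a short proof by comparing all four with one weighted $L^2$ quantity. Beyond basic real analysis, the proof uses only Plancherel's theorem and the Hardy–Littlewood maximal theorem in $L^2$.

## 1. Introduction

### The theorem

Let $n,m\ge1$ and $d=n+m$. Put $V_1=\mathbb R^d$, $V_2=\{0\}\times\mathbb R^m\subset\mathbb R^d$ and $Z=V_1\times V_2$. For $t=(t_1,t_2)\in(0,\infty)^2$ and $z=(z_1,z_2)\in Z$ write
$$tz=t_1z_1+t_2z_2\in\mathbb R^d,\qquad d\nu(t)=\frac{dt_1\,dt_2}{t_1t_2}.$$
Kernels $K\in L^1(Z)$ and $k\in L^1(V_i)$ act on functions on $\mathbb R^d$ by
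$$K_tf(x)=\int_ZK(z)f(x-tz)\,dz,\qquad k_rf(x)=\int_{V_i}k(y)f(x-ry)\,dy .$$
These operators commute, $(K*L)_t=K_tL_t$, and $\|K_tf\|_p\le\|K\|_1\|f\|_p$. The Fourier multiplier of $K_t$ is $\widehat K(t_1\xi,t_2\xi'')$, where $\xi''$ is the projection of $\xi$ on $V_2$. If $K=K^{(1)}\otimes K^{(2)}$, then $K_t=K^{(1)}_{t_1}K^{(2)}_{t_2}$ is the flag convolution of [10]. Whenever we define two factors $K^{(i)}$, the letter $K$ denotes their tensor product.

Fix $\psi^{(i)}\in\mathcal S(V_i)$, $i=1,2$, with
$$\operatorname{supp}\widehat{\psi^{(i)}}\subset\{\tfrac12\le|\xi|\le2\},\qquad\int_0^\infty|\widehat{\psi^{(i)}}(r\xi)|^2\,\frac{dr}r=1\quad(\xi\ne0).$$
Call $\phi=\phi^{(1)}\otimes\phi^{(2)}$ *admissible* if each $\phi^{(i)}\in\mathcal S(V_i)$ has integral $1$. Let $B\subset Z$ be the product of the closed unit balls of $V_1$ and $V_2$, and let $\chi=\mathbf 1_B$. Let $B'\supset B$ be the product of the three closed unit balls in $Z=\mathbb R^n\times\mathbb R^m\times\mathbb R^m$. The four operators of [10] are
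$$gf=\Big(\int|\psi_tf|^2\,d\nu\Big)^{1/2},\qquad Sf=\Big(\int\chi_t\big(|\psi_tf|^2\big)\,d\nu\Big)^{1/2},$$
$$M^+_\phi f(x)=\sup_t|\phi_tf(x)|,\qquad M^*_\phi f(x)=\sup_t\,\sup_{z\in B'}|\phi_tf(x-tz)|.$$
Note that $tB'=\{(x,y):|x|\le t_1,\ |y|\le t_1+t_2\}$, so the last supremum is over the flag cone.

**Theorem** ([10, Theorem 1.6]). *For every admissible $\phi$ and every $f\in L^1(\mathbb R^{n+m})$,*
$$\|gf\|_1\approx\|Sf\|_1\approx\|M^*_\phi f\|_1\approx\|M^+_\phi f\|_1 .$$
*The constants depend only on $n,m,\psi,\phi$. None of the four quantities is assumed finite.*

### Earlier proofs

The product analogue goes back to Gundy and Stein [9] and Merryfield [11]. The proof of the flag theorem in [10] is a cycle through the Poisson area integral, Poisson maximal functions, Riesz transforms and an atomic decomposition.

Chen, Cowling, Lee, Li and Ottazzi [4] developed the flag theory on Heisenberg groups, and Cowling, Fan, Li and Yan [6] adapted their method to products of stratified groups. These papers replace Merryfield's lemma by a Poisson kernel argument. They still use atoms, Journé's covering lemma and the earlier Plancherel–Pólya theory. The preprint [16], of which I could consult only an excerpt, treats flag Hardy spaces with discrete square functions, almost orthogonality and the vector-valued maximal inequality.

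The most direct argument I know for bounding the maximal function by the area integral is due to J. Chen [3]. For the product Poisson extension he proves a distribution function inequality without atoms. He combines a compactly supported reproducing formula with an $L^2$ bound for its maximal truncations. That bound comes from kernel estimates in four regimes, followed by a four-term expansion in the two parameters.

### What is new

The theorem is not new, but the proof is. All four norms are compared with a single quantity $[\psi_tf]$, defined in Section 3. This replaces the earlier machinery as follows.

| Step | In [10] | Here |
|---|---|---|
| $g$ versus $S$ | test function spaces, discrete reproducing formulae, Plancherel–Pólya and vector-valued maximal inequalities | Lemma 1(a) and Hölder's inequality |
| radial versus non-tangential | harmonicity, discrete reproducing formula, grand maximal functions | Lemma 1(b) |
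| maximal $\lesssim$ square | atoms, finite propagation speed, Journé's lemma, Riesz transforms, Cauchy–Riemann systems | one $TT^*$ computation and the layer-cake formula |
| square $\lesssim$ maximal | Merryfield's lemma (quoted), density estimates on cones, a second Plancherel–Pólya inequality | one integration by parts, applied twice |

The main new points are the use of $[\,\cdot\,]$ in this setting and Lemma 3. That lemma bounds the maximal truncations in both parameters at once, with no case analysis, and so also shortens the key step of [3].

Several ideas are borrowed. The quantity $[\,\cdot\,]$ is modelled on the Cohn–Verbitsky factorisation of one-parameter tent spaces [5]. Lemma 1 uses the classical technique of Fefferman–Stein, Peetre and Strömberg–Torchinsky [8, 12, 15]. Section 4 has the outline of [3], in dual form. It uses Calderón's truncated reproducing formula [1], the Kolmogorov–Seliverstov–Plessner $TT^*$ method, and a localisation familiar from product Carleson measures [2, 7]. Section 5 follows Merryfield's strategy [11], with the heat kernel in place of the Poisson kernel. No result of these papers is assumed in the proof of the Theorem.

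Section 6 recovers the Riesz transform characterisation as a corollary. The atomic decomposition, a separate theorem of [10], is neither used nor reproved.

## 2. Preliminaries

**Reduction to bounded functions.** Let $\gamma^{(i)}$ be the standard Gaussian density on $V_i$, and put $f_\varepsilon=\gamma^{(1)}_\varepsilon f$. Let $T$ be any of the four operators. Minkowski's inequality gives $Tf_\varepsilon\le\gamma^{(1)}_\varepsilon(Tf)$. Since $K_tf_\varepsilon\to K_tf$ uniformly for each Schwartz $K$ and each $t$, we also have $Tf\le\liminf_{\varepsilon\to0}Tf_\varepsilon$. By Fatou's lemma, $\|Tf_\varepsilon\|_1\to\|Tf\|_1$.

We may therefore assume, throughout Sections 2–5, that **$f$ is bounded, continuous and in $L^2$**. Nothing else about $f$ will be used.

**A slowly varying kernel.** Put $w^{(i)}(y)=(1+|y|)^{-d-1}$ on $V_i$. Then $w(z)w(z')\le w(z+z')$. Hence, for $h\ge0$ and $a=1,2$,
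$$w(z)^a\,(w^a)_th(x-tz)\le(w^a)_th(x).\tag{1}$$
Since $w$ is even, it follows that
$$w_th(x-tz)\approx w_th(x)\qquad(z\in B).\tag{2}$$
The operator $\mathcal Mh=\sup_tw_th$ is dominated by the composition of the Hardy–Littlewood maximal operators along $V_1$ and $V_2$. Thus
$$\|\mathcal Mh\|_2\lesssim\|h\|_2.\tag{3}$$

**Lemma 1.**

(a) $|\psi_tf|\lesssim\big(w_t(|\psi_tf|^{1/2})\big)^2$ *pointwise, uniformly in $t$.*

(b) *If $\phi$ and $\eta$ are admissible, then* $\|M^*_\eta f\|_1\lesssim\|M^+_\phi f\|_1$.

*Proof.* For bounded $u$ put $N_tu(x)=\sup_zw(z)^2|u(x-tz)|$, which is finite. If $|K|\le Cw^2$, then (1) and the definition of $N_t$ give
$$N_t(K_tu)\le C\,(w^2)_t|u|,\qquad(w^2)_t|u|\le(N_tu)^{1/2}\,w_t(|u|^{1/2}).\tag{4}$$

(a) Choose $K\in\mathcal S(Z)$ with $\widehat K=1$ on $\operatorname{supp}\widehat\psi$. Then $u=\psi_tf$ satisfies $u=K_tu$. By (4), $N_tu\lesssim(N_tu)^{1/2}w_t(|u|^{1/2})$. Now divide, and use $|u|\le N_tu$.

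(b) We first expand $\eta$ in dilates of $\phi$. Fix $i$. Take $\zeta\in C_c^\infty(V_i)$ equal to $1$ near $0$ and supported in a ball about $0$ on which $|\widehat{\phi^{(i)}}|\ge\frac12$. Put $\sigma(\xi)=(\zeta(\xi)-\zeta(2\xi))/\widehat{\phi^{(i)}}(\xi)$, and define
$$\widehat{k^{i,0}}=\widehat{\eta^{(i)}}\,\zeta/\widehat{\phi^{(i)}},\qquad\widehat{k^{i,l}}(\xi)=\widehat{\eta^{(i)}}(\xi)\,\sigma(2^{-l}\xi)\quad(l\ge1).$$
By telescoping, $\widehat{\eta^{(i)}}(\xi)=\sum_{l\ge0}\widehat{k^{i,l}}(\xi)\,\widehat{\phi^{(i)}}(2^{-l}\xi)$. Since $\sigma\in C_c^\infty(V_i\setminus\{0\})$, each Schwartz seminorm of $k^{i,l}$ is $O(2^{-Ll})$ for every $L$.

For $j\in\mathbb N_0^2$ write $|j|=j_1+j_2$, $2^{-j}t=(2^{-j_1}t_1,2^{-j_2}t_2)$ and $K^j=k^{1,j_1}\otimes k^{2,j_2}$. Then
$$\eta_tf=\sum_jK^j_t\,\phi_{2^{-j}t}f,\qquad|K^j|\lesssim2^{-(2d+3)|j|}\,w^2 .$$
A change of variables gives $(w^2)_t|u|\le2^{(2d+2)|j|}(w^2)_{2^{-j}t}|u|$. Put $A_\eta=\sup_tN_t(\eta_tf)$, which is finite because $f$ is bounded. Summing over $j$ and using (4), we obtain
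$$A_\eta\lesssim\sup_s\,(w^2)_s|\phi_sf|\le A_\phi^{1/2}\,\mathcal M\big((M^+_\phi f)^{1/2}\big).$$
Taking $\eta=\phi$ shows that $A_\phi^{1/2}\lesssim\mathcal M((M^+_\phi f)^{1/2})$. For general $\eta$ we conclude that
$$M^*_\eta f\lesssim A_\eta\lesssim\Big(\mathcal M\big((M^+_\phi f)^{1/2}\big)\Big)^2 .$$
Integrate and apply (3). ∎

## 3. The quantity $[F_t]$ and the square functions

A *weight* is an everywhere positive function $h\in L^2(\mathbb R^d)$. For a measurable function $F_t(x)$ of $(x,t)$, scalar or vector valued, define
$$\|F_t\|_\nu=\Big(\iint|F_t(x)|^2\,dx\,d\nu(t)\Big)^{1/2},\qquad[F_t]=\inf_{h\text{ weight}}\ \|h\|_2\,\Big\|\frac{F_t}{w_th}\Big\|_\nu .$$
In both expressions $t$ is a bound variable. We will use two observations.

First, let $H\ge0$. To prove $[F_t]\lesssim\|H\|_1$, it suffices to show that
$$\|F_t/w_th\|_\nu\lesssim\|h\|_2\quad\text{for every weight $h$ with }h^2\ge H.\tag{5}$$
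Indeed, if $H\in L^1$, take $h^2=H+\varepsilon e^{-|x|^2}$ and let $\varepsilon\to0$.

Second, (1) gives $|K_tF_t|/w_th\le(|K|/w)_t\big(|F_t|/w_th\big)$. The operators $(|K|/w)_t$ have norm at most $\|K/w\|_1$ on $L^2$. Hence
$$[K_tF_t]\lesssim[F_t]\qquad\text{for every Schwartz kernel }K.\tag{6}$$
The same holds for vector-valued $K$ and $F$, paired by the dot product.

**Proposition 2.** $\|gf\|_1\approx[\psi_tf]\approx\|Sf\|_1$.

*Proof.* Let $h$ be a weight, and put $F_t=\psi_tf$ and $G_t=|F_t|/w_th$. By (2),
$$gf\le\mathcal Mh\cdot\Big(\int G_t^2\,d\nu\Big)^{1/2},\qquad Sf\lesssim\mathcal Mh\cdot\Big(\int\chi_t(G_t^2)\,d\nu\Big)^{1/2}.$$
Cauchy–Schwarz and (3) give $\|gf\|_1+\|Sf\|_1\lesssim\|h\|_2\|G_t\|_\nu$. Take the infimum over $h$.

For the two converse inequalities we verify (5). Suppose that $h^2\ge gf$. By Lemma 1(a) and Cauchy–Schwarz, $|F_t|\lesssim w_t(|F_t|/h)\cdot w_th$. Therefore
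$$\|G_t\|_\nu\lesssim\|F_t/h\|_\nu=\|gf/h\|_2\le\|h\|_2 .$$

Suppose instead that $h^2\ge Sf$. Hölder's inequality gives $|B|^3\le(\chi_th)^2\,\chi_t(h^{-2})$. Since $\chi\lesssim w$ and $\chi_t$ is self-adjoint,
$$\|G_t\|_\nu^2\lesssim\iint|F_t|^2\,\chi_t(h^{-2})\,dx\,d\nu=\int(Sf)^2h^{-2}\,dx\le\|h\|_2^2 .\qquad∎$$

## 4. The quantity $[\psi_tf]$ controls a maximal function

Fix radial functions $0\le\varphi^{(i)}\in C_c^\infty(V_i)$ of integral $1$, supported in $\{|y|\le\frac12\}$. We take the supports so small that $\widehat{\varphi^{(i)}}\ne0$ on $\{|\xi|\le2\}$. Put $\theta^{(i)}=\Delta\varphi^{(i)}$. Then $\theta$ is real, even and supported in $B$, and $\widehat\theta\ne0$ on $\operatorname{supp}\widehat\psi$.

Below, the inequality $s<t$ and the maximum $s\vee s'$ are taken coordinatewise.

**Lemma 3.** *Let $(b_s)$ be a finite family in $L^2(\mathbb R^d)$, indexed by points $s\in(0,\infty)^2$, and put $b^t=\sum_{s<t}b_s$. Then*
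$$\|\theta_tb^t\|_\nu\lesssim\Big\|\sum_s|b_s|\Big\|_2 ,$$
*with a constant independent of the family.*

*Proof.* Let $d_i=\dim V_i$. The function $k=\theta^{(i)}*\theta^{(i)}$ is radial, has integral zero, and is supported in the unit ball. Define
$$\rho^{(i)}(y)=\int_1^\infty r^{-d_i}k(y/r)\,\frac{dr}r=\int_0^1k(ay)\,a^{d_i-1}\,da .$$
This function is bounded. For $|y|\ge1$, polar coordinates show that it equals $c|y|^{-d_i}\int k=0$. Hence $|\rho|\lesssim w$. The first integral converges absolutely in $L^2(V_i)$, so $\widehat{\rho^{(i)}}(\xi)=\int_1^\infty|\widehat{\theta^{(i)}}(r\xi)|^2\,dr/r$ almost everywhere. By Plancherel,
$$\int_{t>s}\langle\theta_tu,\theta_tv\rangle\,d\nu(t)=\langle\rho_su,v\rangle\qquad(u,v\in L^2).$$

Next, if $0<a\le1$ then $w^{(i)}(y-ay')\ge w^{(i)}(y)\,w^{(i)}(y')$. Integrating against $w^{(i)}(y')\,dy'$ shows that $w^{(i)}_ru\lesssim w^{(i)}_rw^{(i)}_{ar}u$ for $u\ge0$. Using this for $i=1,2$ gives $w_{s\vee s'}u\lesssim w_sw_{s'}u$.

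Now expand the square:
$$\|\theta_tb^t\|_\nu^2=\sum_{s,s'}\langle\rho_{s\vee s'}b_s,b_{s'}\rangle\lesssim\sum_{s,s'}\big\langle w_s|b_s|,\,w_{s'}|b_{s'}|\big\rangle=\Big\|\sum_sw_s|b_s|\Big\|_2^2 .$$
Finally, $\langle\sum_sw_s|b_s|,u\rangle\le\langle\sum_s|b_s|,\mathcal Mu\rangle$ for $u\ge0$. Duality and (3) finish the proof. ∎

Define $\omega^{(i)}$ by
$$\widehat{\omega^{(i)}}(\xi)=1-\int_0^1|\widehat{\psi^{(i)}}(r\xi)|^2\,\frac{dr}r .$$
This function is smooth, equals $1$ near $0$, and vanishes for $|\xi|\ge2$. So $\omega$ is admissible.

**Proposition 4.** $\|M^+_\omega f\|_1\lesssim[\psi_tf]$.

*Proof.* Define $K\in\mathcal S(Z)$ by $\widehat K=\overline{\widehat\psi}/\widehat\theta$, and put $F_t=K_t\psi_tf$. By (6), it suffices to prove $\|M^+_\omega f\|_1\lesssim[F_t]$.

For $\xi\ne0$ we have $\widehat{\omega^{(i)}}(s_i\xi)=\int_{s_i}^\infty|\widehat{\psi^{(i)}}(r\xi)|^2\,dr/r$. So Plancherel's theorem gives
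$$\langle\omega_sf,b\rangle=\int_{t>s}\langle F_t,\theta_tb\rangle\,d\nu(t)\qquad(b\in L^2).$$
By continuity in $s$ and monotone convergence, $\|M^+_\omega f\|_1$ is the supremum of $|\sum_s\langle\omega_sf,b_s\rangle|$ over finite families $(b_s)$ in $L^2$ with $\sum_s|b_s|\le1$. For such a family and any weight $h$,
$$\Big|\sum_s\langle\omega_sf,b_s\rangle\Big|=\Big|\int\langle F_t,\theta_tb^t\rangle\,d\nu\Big|\le\Big\|\frac{F_t}{w_th}\Big\|_\nu\,\big\|w_th\cdot\theta_tb^t\big\|_\nu .$$
It remains to bound the last factor by $C\|h\|_2$.

By (2), there is $c>0$ such that $w_th(x)>\lambda$ implies
$$x-tB\subset\Omega_\lambda:=\{\mathcal Mh>c\lambda\}.$$
Since $\theta$ is supported in $B$, at such points $\theta_tb^t(x)=\theta_t(\mathbf 1_{\Omega_\lambda}b^t)(x)$. Apply the layer-cake formula, then Lemma 3 for the family $(\mathbf 1_{\Omega_\lambda}b_s)$, and then (3):
$$\big\|w_th\cdot\theta_tb^t\big\|_\nu^2\le\int_0^\infty2\lambda\,\big\|\theta_t(\mathbf 1_{\Omega_\lambda}b^t)\big\|_\nu^2\,d\lambda\lesssim\int_0^\infty\lambda\,|\Omega_\lambda|\,d\lambda\lesssim\|h\|_2^2 .\qquad∎$$

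## 5. A maximal function controls $[\psi_tf]$

Keep $\varphi^{(i)}$ and the Gaussians $\gamma^{(i)}$. Define vector-valued kernels on $V_i$ by
$$\kappa^{(i)}=\nabla\gamma^{(i)},\qquad\beta^{(i)}(y)=\big(\nabla\varphi^{(i)}(y),\ y\,\varphi^{(i)}(y)\big).$$
To keep track of boundary terms, let $\mu=\delta_0+dr/r$ on $[0,\infty)$, and **define $\gamma^{(i)}_0$ and $\beta^{(i)}_0$ to be the identity operator**.

The kernel $\beta^{(i)}$ is smooth, odd and compactly supported, so $|\widehat{\beta^{(i)}}(\xi)|\lesssim\min(|\xi|,|\xi|^{-1})$. By Plancherel,
$$\int\|\beta^{(i)}_ru\|_2^2\,d\mu(r)\lesssim\|u\|_2^2 .\tag{7}$$

**Lemma 5.** *Fix $i$ and omit it from the notation. For $p\in L^2(\mathbb R^d)$ and real $q\in L^\infty(\mathbb R^d)$,*
$$\int_0^\infty\!\!\int|\kappa_rp|^2\,|\varphi_rq|^2\,dx\,\frac{dr}r\le10\iint|\gamma_rp|^2\,|\beta_rq|^2\,dx\,d\mu(r).$$

Summing over components gives the same inequality for vector-valued $p$ and $q$.

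*Proof.* Let $D=r\nabla$, with the gradient taken along $V_i$. Put $u=\gamma_rp$, $v=\varphi_rq$ and $a=(y\varphi)_rq$. Differentiating the kernels gives
$$Du=\kappa_rp,\qquad(Dv,a)=\beta_rq,\qquad r\partial_ru=D\cdot Du,\qquad r\partial_rv=-D\cdot a .$$
Locally uniformly in $r>0$, the function $u$ and its derivatives in $r$ and along $V_i$ lie in $L^2$, while $v$, $a$ and their derivatives are bounded. So we may differentiate $E(r)=\frac12\int|u|^2v^2\,dx$ and integrate by parts:
$$\begin{aligned}-rE'(r)&=-\operatorname{Re}\int v^2\,\bar u\;D\cdot Du+\int|u|^2\,v\;D\cdot a\\&=\int v^2|Du|^2+2\operatorname{Re}\int v\,\bar u\;Du\cdot(Dv-a)-\int|u|^2\,Dv\cdot a\\&\ge\frac12\int v^2|Du|^2-5\int|u|^2\big(|Dv|^2+|a|^2\big).\end{aligned}$$
The last step uses $2XY\le\frac12X^2+2Y^2$.

Integrate against $dr/r$ over $(\varepsilon,1/\varepsilon)$, and use $E(1/\varepsilon)\ge0$. As $r\to0$, we have $u\to p$ in $L^2$ and $v\to q$ boundedly almost everywhere. Hence $E(\varepsilon)\to\frac12\int|p|^2q^2$, which is accounted for by the atom of $\mu$ at $0$. ∎

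**Proposition 6.** $[\psi_tf]\lesssim\|M^*_\gamma f\|_1$.

*Proof.* The vector $\widehat\kappa$ does not vanish on $\operatorname{supp}\widehat\psi$. So $\psi=K*\kappa$ (dot product), where $K$ is the Schwartz kernel with $\widehat K=\widehat\psi\,\overline{\widehat\kappa}/|\widehat\kappa|^2$. By (5) and (6), it suffices to prove
$$\|\kappa_tf/w_th\|_\nu\lesssim\|h\|_2\quad\text{for every weight $h$ with }h^2\ge M^*_\gamma f.\tag{8}$$

Fix $\lambda>0$ and let $q=\mathbf 1_{\{h\le\lambda\}}$. Apply Lemma 5 with $i=1$ to the pair $(\kappa^{(2)}_{t_2}f,\ \varphi^{(2)}_{t_2}q)$, and integrate against $dt_2/t_2$. Then apply it with $i=2$ to the pair $(\gamma^{(1)}_{t_1}f,\ \beta^{(1)}_{t_1}q)$. Writing $\gamma_t=\gamma^{(1)}_{t_1}\gamma^{(2)}_{t_2}$ and $\beta_t=\beta^{(1)}_{t_1}\beta^{(2)}_{t_2}$ for $t\in[0,\infty)^2$, we get
$$\iint|\kappa_tf|^2\,|\varphi_tq|^2\,dx\,d\nu\le100\iiint|\gamma_tf|^2\,|\beta_tq|^2\,dx\,d\mu(t_1)\,d\mu(t_2).\tag{9}$$

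*The right side of (9).* We have $|\gamma_tf(x)|\le h(x-tz)^2$ for all $z\in B$. Since $f$ is bounded and continuous, this remains true when $t_1$ or $t_2$ is zero. In particular, the point $t=(0,0)$ contributes at most $\int_{\{h\le\lambda\}}h^4$ to the integral.

Let $t\ne(0,0)$. If $\beta_tq(x)\ne0$, then $h(x-tz)\le\lambda$ for some $z\in B$, and so $|\gamma_tf(x)|\le\lambda^2$. Also $\beta_t$ annihilates constants, so $\beta_tq=-\beta_t\mathbf 1_{\{h>\lambda\}}$. By (7), used twice, these $t$ contribute at most $C\lambda^4|\{h>\lambda\}|$. The right side of (9) is therefore at most $C\int\min(h,\lambda)^4\,dx$.

*The left side of (9).* Choose $C_0$ with $\varphi\le C_0w$. Then
$$1-\varphi_tq=\varphi_t\mathbf 1_{\{h>\lambda\}}\le C_0\,w_th/\lambda ,$$
so $\varphi_tq\ge\frac12$ wherever $2C_0w_th\le\lambda$.

We have shown that
$$\iint_{\{2C_0w_th\le\lambda\}}|\kappa_tf|^2\,dx\,d\nu\lesssim\int\min(h,\lambda)^4\,dx .$$
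Integrate this against $\lambda^{-3}\,d\lambda$ over $(0,\infty)$. The left side becomes $(8C_0^2)^{-1}\|\kappa_tf/w_th\|_\nu^2$, and the right side becomes $\|h\|_2^2$. This is (8). ∎

**Proof of the Theorem.** Both $\gamma$ and $\omega$ are admissible. Proposition 6, Lemma 1(b) used twice, and Proposition 4 give
$$[\psi_tf]\lesssim\|M^*_\gamma f\|_1\lesssim\|M^+_\phi f\|_1\le\|M^*_\phi f\|_1\lesssim\|M^+_\omega f\|_1\lesssim[\psi_tf].$$
By Proposition 2, $\|gf\|_1$ and $\|Sf\|_1$ are also comparable to $[\psi_tf]$. The reduction in Section 2 extends the equivalence to all $f\in L^1$. ∎

## 6. Complement: Riesz transforms

This section is not needed for the Theorem. Let $R^{(1)}_j$ ($1\le j\le d$) and $R^{(2)}_k$ ($1\le k\le m$) be the Riesz transforms along $V_1$ and $V_2$. Put $R^{(i)}_0=I$ and $R_{jk}=R^{(1)}_jR^{(2)}_k$. For $f\in L^1$, the tempered distribution $R_{jk}f$ is defined through the Fourier transform. Its $L^1$ norm is taken to be $\infty$ if it is not an integrable function.

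We quote two classical one-parameter facts about the Poisson semigroup $P_r$ on $\mathbb R^N$.

* **(F1)** (Stein–Weiss [14]; see [13, Ch. III, §4.2].) Let $u\in L^2$ be real, and suppose that $\vec u=(u,R_1u,\dots,R_Nu)\in L^1$. If $0<a\le1$ and $a\ge(N-1)/N$, then $|P_r\vec u|^a\le P_r(|\vec u|^a)$.
* **(F2)** ([13, Ch. III, §1.7].) There is $\tau\in L^1(1,\infty)$ such that $\int_1^\infty\tau(r)P_r\,dr$ is convolution with a Schwartz function of integral $1$.

**Corollary.** *For $f\in L^1(\mathbb R^d)$, the four norms in the Theorem are comparable to* $\sum_{j=0}^d\sum_{k=0}^m\|R_{jk}f\|_1$.

*Proof.* Suppose that $M^+_\gamma f\in L^1$. We have $\psi_tR_{jk}=K_t\psi_t$, where $K$ is a Schwartz kernel whose Fourier transform agrees on $\operatorname{supp}\widehat\psi$ with the tensor product of the two Riesz symbols. The function $R_{jk}f_\varepsilon$ is bounded, continuous and in $L^2$, so Sections 2–5 apply to it. Using the semigroup property of the Gaussians and (6), we get
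$$\Big\|\sup_{r>\varepsilon}|R_{jk}f_r|\Big\|_1\le\|M^+_\gamma R_{jk}f_\varepsilon\|_1\lesssim[\psi_tR_{jk}f_\varepsilon]\lesssim[\psi_tf_\varepsilon]\lesssim\|M^+_\gamma f\|_1 .$$
Let $\varepsilon\to0$. The functions $R_{jk}f_r$ have a common integrable majorant, and they converge to $R_{jk}f$ as distributions when $r\to0$. Hence $\|R_{jk}f\|_1\lesssim\|M^+_\gamma f\|_1$.

The converse is the classical argument, as in [10, §3.3]. We may take $f$ real and replace it by $f_\varepsilon$. Let $a=(d-1)/d$ and $P_t=P^{(1)}_{t_1}P^{(2)}_{t_2}$. Applying (F1) along $V_1$ and then along $V_2$ gives
$$|P_tf|^a\le\sum_jP^{(1)}_{t_1}\big(|P^{(2)}_{t_2}R^{(1)}_jf|^a\big)\le\sum_{j,k}P_t\big(|R_{jk}f|^a\big).$$
The maximal theorem in $L^{1/a}$ yields $\|\sup_t|P_tf|\|_1\lesssim\sum_{j,k}\|R_{jk}f\|_1$. By (F2), $M^+_\eta f\lesssim\sup_t|P_tf|$ for some admissible $\eta$. Now apply the Theorem. ∎

**Remark.** The statement of [10, Theorem 1.12] lists only $\|f\|_1$ and the terms with $j,k\ge1$, although its proof uses all $j,k\ge0$. The extra terms cannot all be dropped.

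To see this, take $f(x)=\delta^{d-1}u(\delta x_1,\dots,\delta x_{d-1})\,v(x_d)$ with $\|u\|_1=1$, $\widehat u\in C_c^\infty(\mathbb R^{d-1})$ and $\widehat v\in C_c^\infty(\mathbb R\setminus\{0\})$. As $\delta\to0$, the rescaled symbols converge smoothly on $\operatorname{supp}(\widehat u\otimes\widehat v)$ to their values on the $\xi_d$-axis. So for $j,k\ge1$ the norm $\|R_{jk}f\|_1$ tends to $0$ or to $\|v\|_1$. But $\|R_{0m}f\|_1$ tends to the $L^1$ norm of the Hilbert transform of $v$, which is not bounded by $C\|v\|_1$.
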